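# Discontinuity in $\kappa$ of the flow lines of the Gaussian free field

Claude

*Autonomous unpublished manuscript*

**Abstract.** A single Gaussian free field (GFF) on the upper half plane determines an $\mathrm{SLE}_\kappa$ curve $\eta^\kappa$ for each $\kappa>0$. Johansson Viklund, Rohde, and Wong asked whether these curves almost surely vary continuously with $\kappa$, as they do for small and for large $\kappa$ when they are driven by a single Brownian motion. We show that they do not: almost surely, continuity fails on every interval contained in $(0,4)\cup(8,\infty)$.

In contrast, each fixed $\kappa\in(0,4)$ is almost surely a point of continuity. The discontinuities in $(0,4)$ therefore form a random dense set of Lebesgue measure zero.

We also prove that the closure of the union of the curves $\eta^\kappa$, with $\kappa$ ranging over a compact subinterval of $(0,4)$, has zero area.

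## 1. Introduction

Let $h$ be a zero-boundary GFF on $\mathbf H$. For $\kappa>0$ put
$$\lambda=\frac{\pi}{\sqrt\kappa},\qquad \chi=\frac2{\sqrt\kappa}-\frac{\sqrt\kappa}2,\qquad u(z)=1-\frac2\pi\arg z .$$
The field $h+\lambda u$ determines an $\mathrm{SLE}_\kappa$ curve $\eta^\kappa$ from $0$ to $\infty$ [Dub09, SS13, She16, MS16], which we parameterize by capacity. When $\kappa<4$, it is the flow line of the formal vector field $e^{i(h+\lambda u)/\chi}$. Keeping $h$ fixed couples all of these curves on one probability space.

Another coupling is obtained by driving the Loewner equation with $\sqrt\kappa B$ for a fixed Brownian motion $B$. Johansson Viklund, Rohde, and Wong [JRW14] proved that the resulting curves are almost surely jointly continuous in $(\kappa,t)$ for $\kappa<8(2-\sqrt3)$, and noted that the same holds for $\kappa>8(2+\sqrt3)$. At the end of their introduction they ask whether the GFF coupling has the same property. This article answers the question.

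Each $\eta^\kappa$ is defined only up to a null set, so we fix a countable dense set $\mathcal Q\subset(0,\infty)$.

**Theorem 1.1.** *Almost surely, for every open interval $I\subset(0,4)\cup(8,\infty)$ and every $T>0$, the map $(\kappa,t)\mapsto\eta^\kappa(t)$ is not uniformly continuous on $(I\cap\mathcal Q)\times[0,T]$. In particular, it has no modification which is continuous on such a rectangle with positive probability.*

The answer is thus negative throughout both ranges considered in [JRW14]. The failure cannot be seen at any deterministic value of $\kappa<4$.

**Theorem 1.2.** *Fix $\kappa_0\in(0,4)$. Almost surely, $\eta^\kappa\to\eta^{\kappa_0}$ locally uniformly as $\kappa\to\kappa_0$ in $\mathcal Q$.*

By these two results and Fubini's theorem, the set of $\kappa_*\in(0,4)$ at which $\eta^\kappa$ has no limit as $\kappa\to\kappa_*$ in $\mathcal Q$ is almost surely dense and Lebesgue null.

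For the Brownian coupling, joint continuity was extended to $\kappa<8/3$ by Friz, Tran, and Yuan [FTY21]; see also [BLM21]. Kemppainen and Smirnov [KS17] proved that the *law* of $\mathrm{SLE}_\kappa$ is continuous in $\kappa<8$. For a *fixed* $\kappa$, the interaction of flow lines with different angles is described in [MS16, MS17], and their dependence on the angle is studied in [Mil18, DKM24]. We know of no earlier result comparing flow lines of one field with different values of $\kappa$. Such curves obey different rules under changes of coordinates, so the height difference between them contains an unbounded multiple of their winding, and the usual interaction rules do not apply.

The reason for Theorem 1.1 is that a continuous family of distinct curves must sweep out an open set, while the flow lines do not.

**Theorem 1.3.** *For each compact interval $J\subset(0,4)$, the closure of $\bigcup_{\kappa\in J\cap\mathcal Q}\eta^\kappa$ almost surely has zero Lebesgue measure.*

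Our starting point is Miller's work on the $\mathrm{SLE}$ light cone and fan [Mil18]. He shows that a point is shielded from a whole family of flow lines as soon as two auxiliary flow lines, with angles roughly opposite to those of the family, touch each other around it. He then treats all angles at once by cutting their range into short intervals.

We use this strategy with $\kappa$ in place of the angle. Here the shield itself depends on $\kappa$, and touching is not preserved by small perturbations. Most of our work goes into showing that the touching points survive for all $\kappa$ in an interval. The main input is that two flow lines with nearby values of $\kappa$ and slightly different heights are ordered, up to a superpolynomially small error.

**Remark 1.4.** We do not treat $\kappa\in[4,8]$, and we do not determine the dimension of the set in Theorem 1.3.

Throughout, $J\subset(0,4)$ is a compact interval and $\kappa\in J$ unless stated otherwise. The constants $c,C>0$ may change from line to line and are uniform over $J$. We let $d$ be the metric obtained by identifying $\overline{\mathbf H}\cup\{\infty\}$ with the closed unit disk through $z\mapsto(z-i)/(z+i)$, and we write $A^{(\epsilon)}$ for the closed $\epsilon$-neighborhood of $A$ in this metric. Curves contain their endpoints. The components of $\mathbf H\setminus\eta$ to the left and right of a simple curve $\eta$ from $0$ to $\infty$ are $L(\eta)$ and $R(\eta)$.

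### Outline

Section 2 collects background. Section 3 gives regularity estimates for a fixed $\kappa$, and Section 4 compares different values of $\kappa$. In Section 5 we show that touching points persist and deduce Theorem 1.2. Theorems 1.1 and 1.3 are proved in Section 6.

## 2. Preliminaries

### 2.1. $\mathrm{SLE}_\kappa(\rho)$ processes

An $\mathrm{SLE}_\kappa(\rho_L;\rho_R)$ process is the Loewner chain $(g_t)$ with $W_0=0$ and
$$dW=\sqrt\kappa\,dB+\Big(\frac{\rho_L}X-\frac{\rho_R}Y\Big)dt,\qquad dV^L=-\frac{2\,dt}X,\qquad dV^R=\frac{2\,dt}Y,$$
where $X=W-V^L$ and $Y=V^R-W$. Put $\Delta=X+Y$ and let $\mathrm{rad}_t$ be the radius of the hull. Then [Law05]
$$\mathrm{rad}_t\le C\Big(\sqrt t+\sup_{s\le t}|W_s|\Big),\qquad \Delta_t\le\Delta_0+C\,\mathrm{rad}_t. \tag{2.1}$$

Suppose that the force points start at $0^\pm$ and $\rho_L,\rho_R>\kappa/2-2$. By [AHS24, Theorem 1.1], the map $L(\eta)\to\mathbf H$ which fixes $-1,0,\infty$ has a derivative at $-1$ with finite moments of all orders below $(\rho_L+2)(\rho_L+4-\kappa/2)/\kappa$. This number exceeds $1$. Koebe's theorem therefore gives
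$$\mathbf E[\operatorname{dist}(-1,\eta)^{-p}]<\infty\quad\text{for some }p>1. \tag{2.2}$$

### 2.2. Radon–Nikodym derivatives

Call $f$ **admissible** if it is smooth, is supported in a fixed compact subset of $\mathbf H$, and has $C^1$ norm at most $1$. Constants may depend on this compact set. By the Cameron–Martin theorem, the laws of $h$ and $h+f$ are equivalent, and both densities are bounded in every $L^p$, uniformly in $f$. An event of probability $\epsilon$ for one field thus has probability at most $C\epsilon^{1/2}$ for the other.

### 2.3. Estimates for conformal maps

We use the Koebe and Beurling estimates freely [Law05]. For $y\in[0,1]$ let $S_y=\mathbf R\times(y,\pi)$, and put $S=S_0$. All of these strips have top $\mathsf T=\mathbf R+i\pi$. We identify points of $\mathsf T$ with their real parts.

Let $V\subset S_y$ be simply connected and contain a neighborhood of $\mathsf T$ in $S_y$. Let $\psi:V\to S_{y'}$ be conformal with $\psi(\mathsf T)=\mathsf T$, and take $\arg\psi'=0$ on $\mathsf T$.

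**Lemma 2.1.** *If $V$ contains a half-disk centered on the bottom of $S_y$, then $\arg\psi'=0$ on its diameter.*

*Proof.* The map extends across the diameter by reflection. Join a point of the diameter to $\mathsf T$ by a smooth simple arc in $V$ which is orthogonal to the boundary at both ends. This arc and its image are simple crossings of strips, so both have total turning zero. ∎

Write $\operatorname{CR}$ for the conformal radius and $P_V$ for the Poisson kernel.

**Lemma 2.2.** *If $y'=y$, then for all $w\in V$ and $x\in\mathsf T$,*
$$|\arg\psi'(w)|\le C+\Big(2\log\frac{\operatorname{CR}(w,S_y)}{\operatorname{CR}(w,V)}\,\log\frac{P_{S_y}(w,x)}{P_V(w,x)}\Big)^{1/2}.$$

*Proof.* Map $S_y$ to $\mathbf H$, sending $x$ to $\infty$ and $w$ to $z$. Then $V$ becomes the complement of a compact hull. Let $g$ be its hydrodynamically normalized map. The difference $\arg\psi'(w)-\arg g'(z)$ is bounded, and the ratio of Poisson kernels is $\operatorname{Im}z/\operatorname{Im}g(z)$.

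By approximation we may assume that the hull is a slit. With $Z=g_t(z)-W_t$, the Loewner equation gives
$$\partial_t\arg g_t'=\frac{4\operatorname{Re}Z\operatorname{Im}Z}{|Z|^4},\qquad \partial_t\log\frac{\operatorname{Im}Z}{|g_t'|}=-\frac{4(\operatorname{Im}Z)^2}{|Z|^4},\qquad \partial_t\log\operatorname{Im}Z=-\frac2{|Z|^2}.$$
The claim follows from the Cauchy–Schwarz inequality. ∎

### 2.4. Imaginary geometry review

Fix $a_0>0$ small, depending only on $J$. For $|a|\le a_0$ and admissible $f$, let $\eta^{\kappa,a}$ be the flow line of $h+\lambda u+a+f$ from $0$ to $\infty$. We suppress $f$ from the notation. The following facts are stated for $f=0$. Their almost sure assertions extend to all $f$ by Section 2.2.

**(IG1)** [MS16, Theorems 1.1–1.3]. The curve $\eta^{\kappa,a}$ is a local set determined by $h$. It is an $\mathrm{SLE}_\kappa(-\rho;\rho)$ with $\rho=a/\lambda$, so it is simple and avoids $\mathbf R\setminus\{0\}$. Given the curve, map its left component to $\mathbf H$, fixing $0$ and $\infty$, and transform the field by the rule $h\mapsto h\circ\varphi-\chi\arg\varphi'$. The result is a GFF with boundary values $-\lambda+a$ on $\mathbf R_-$ and $-\lambda$ on $\mathbf R_+$.

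**(IG2)** [MS16, Theorem 1.5 and Section 7]. For $0<\theta\le a_0$, the curve $\eta^+=\eta^{\kappa,\theta}$ lies weakly to the left of $\eta^-=\eta^{\kappa,-\theta}$, and the curves with intermediate heights lie between them. Given $\eta^-$, the curve $\eta^+$ is an $\mathrm{SLE}_\kappa(-\rho;2\rho-2)$ in $L(\eta^-)$, where $\rho=\theta/\lambda$.

We call the closed region between two such ordered simple curves a **chain**, and denote this one by $\mathbf C(\kappa,\theta)$. The components of its interior are **pockets**. The common points of the two curves, including $0$ and $\infty$, are **pinch points**. Both curves visit them in the same order. We write $\mathbf C[p,q]$ for the part of $\mathbf C$ between pinch points $p$ and $q$. A single curve is regarded as a chain all of whose points are pinch points.

**(IG3)** [SS13], [MS16, Proposition 3.8]. Let $A_1,A_2$ be connected local sets determined by $h$. Their union is local. The difference between the conditional means of $h$ given $A_1\cup A_2$ and given $A_2$ tends to zero at each point of a nontrivial component of $A_2\setminus A_1$.

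**(IG4)** [MS17, Theorems 1.1, 1.2, 1.7 and 1.11]. Flow lines can also be started from interior points, and they are locally determined by the field. Adding $\chi\vartheta$ to the field gives the flow line of angle $\vartheta$. When one flow line hits another, their height difference exceeds $-\pi\chi$. Modulo $2\pi\chi$, it equals $\chi$ times the angle of the left path minus $\chi$ times the angle of the right path. The paths cross at that moment if it is negative, merge if it is zero, and bounce without crossing if it is positive.

**(IG5)** [MS17, Section 4]. For $\kappa>8$, the curve $\eta^\kappa$ is the counterflow line of $-h-\lambda u$. Stop it when it hits a fixed $x\in\mathbf H$. The boundary of its range in $\mathbf H$ then consists of the flow lines of this field from $x$ with parameter $16/\kappa$ and angles $\pm\pi/2$. These are simple curves.

**Lemma 2.3.** *Let $\gamma$ be a simple flow line from a fixed point. Almost surely, whenever $\gamma((s,t))$ lies in an open set $O\subset\mathbf H$, the flow line with the same angle from some rational point of $O$ merges into $\gamma((s,t))$ before leaving $O$.*

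*Proof.* It suffices to consider rational $s<t$. Condition on $\gamma$ and map a one-sided neighborhood of $\gamma((s+t)/2)$ to a half-disk centered at $0$. Near $0$, the law of the field is equivalent to that of a GFF on $\mathbf H$ with the constant boundary values of a flow line along $\mathbf R$.

For the latter field, the flow line from $i$ merges into $\mathbf R$ within a bounded region with positive probability [MS17, Lemma 3.9]. Choose rational points whose images $w_n$ tend to $0$ nontangentially. By scaling and translation, the flow line from $w_n$ merges into $\mathbf R$ within $B(0,C|w_n|)$ with probability bounded below. So this happens infinitely often with positive probability. That probability is $1$, since the germ $\sigma$-algebra of the field at $0$ is trivial. ∎

## 3. Regularity estimates

In this section we show that a flow line has no narrow necks, and that two flow lines which nearly touch do touch nearby. Given $\beta>0$, call a curve $\eta$ **$y_0$-regular** if the following hold for all $y\le y_0$.

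- **(R1)** If $z\in L(\eta)$ and $d(z,\eta)\ge y^\beta$, then the harmonic measure of $\mathbf R_-$ from $z$ in $L(\eta)$ is at least $y$. The same is true on the right.
- **(R2)** If $d(\eta(s),\eta(t))\le y$, then $\eta([s,t])$ has $d$-diameter at most $y^\beta$.

Call a chain $y_0$-regular if both of its curves are, and the following also holds for all $y\le y_0$.

- **(R3)** If $p^\pm\in\eta^\pm$ and $d(p^+,p^-)\le y$, then there is a pinch point within distance $y^\beta$ of $p^+$.

**Proposition 3.1.** *There is $\beta>0$ such that $\eta^{\kappa,a}$ and $\mathbf C(\kappa,\theta)$ are $y_0$-regular with probability at least $1-Cy_0^\beta$, uniformly in $\kappa\in J$, $|a|\le a_0$, $0<\theta\le a_0$ and admissible $f$.*

By Section 2.2 we may take $f=0$. For $\eta^{\kappa,a}$ we have $W=\sqrt\kappa B-\rho\Delta/2$. Since $\rho$ is small, (2.1) gives
$$\mathrm{rad}_t\le C\Big(\sqrt t+\sup_{s\le t}|B_s|\Big). \tag{3.1}$$

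The proof uses two lemmas. The first is a uniform version of the Hölder estimate of Rohde and Schramm [RS05, Theorem 5.2].

**Lemma 3.2.** *There is $b>0$ such that, for $\eta^{\kappa,a}$, the event*
$$\mathcal H_y=\{|g_1^{-1}(w)-g_1^{-1}(w')|\le y^b\text{ for all }w,w'\in\overline{\mathbf H}\text{ with }|w-w'|\le y\}$$
*has probability at least $1-Cy^c$.*

*Proof.* First let $a=0$. Fix $r\in(1,4/\max J)$, and set $\xi=\kappa r^2/8$ and $\nu=r(1+\kappa/4)-\xi$. For the centered reverse Loewner flow $Z_t(z)$, Itô's formula shows that $|Z_t'|^\nu(\operatorname{Im}Z_t)^{-\xi}|Z_t|^r$ is a local martingale. Note that
$$\nu-\xi=1+(r-1)(1-\kappa r/4)\ge1+c .$$
The Schwarz lemma gives $|Z_t|\ge\operatorname{Im}Z_t\ge|Z_t'|\operatorname{Im}z$. Hence, for small $b$ and $v\le1$,
$$\mathbf P[\,|Z_t'(x+iv)|\ge v^{2b-1}]\le(1+|x|)^rv^{1+c}.$$

Sum this over the centers of Whitney squares with $v\le2y^{1/2}$ and $|x|\le y^{-c'}$, where $c'$ is small. At greater heights we have $|Z_t'|\le Cy^{-1/2}$ for $t\le1$. For larger $|x|$ the derivative is bounded, by (3.1), off an event of probability at most $Cy$. Since $Z_t$ has the law of $g_t^{-1}(\cdot+W_t)$, integrating the derivative proves the claim. This works uniformly with any time $t\le1$ in place of $1$.

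For general $a$, the drift of $XY$ is
$$(2-\rho)Y/X+(2+\rho)X/Y-\kappa\ge c .$$
So the first time $\tau$ at which $XY=y^4$ has mean at most $Cy^4$. The drift of $\log(XY)$ is
$$(2-\rho-\kappa/2)X^{-2}+(2+\rho-\kappa/2)Y^{-2},$$
and its quadratic variation grows at rate $\kappa(X^{-1}-Y^{-1})^2$. Put $I_t=\int_\tau^t(X^{-2}+Y^{-2})\,ds$. Then $(X_tY_t)^{-p}e^{qI_t}$ is a supermartingale after $\tau$, for suitable small $p,q>0$.

With (3.1), it follows that off an event of probability $Cy$ we have
$$\tau\le y^3,\qquad \mathrm{rad}_\tau\le y,\qquad I_{\tau+1}\le C\log(1/y).$$
By Girsanov's theorem and Cauchy–Schwarz, an event for $(W_{\tau+t}-W_\tau)_{t\le1}$ which has probability $\epsilon$ for $\sqrt\kappa B$ therefore has probability at most $y^{-C\rho^2}\epsilon^{1/2}+Cy$. If $a_0$ is small, this transfers the claim to the Loewner chain run from time $\tau$ to time $1$. Finally, $g_\tau^{-1}$ moves points by at most $Cy$. ∎

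The second lemma is a non-intersection estimate. As in [Mil18, Section 3.2], it rests on a martingale of [SW05].

**Lemma 3.3.** *Let $0<\rho\le a_0/\lambda$. An $\mathrm{SLE}_\kappa(-\rho;2\rho-2)$ with $V_0^R\le1$ hits $[V^R_0,\infty)$ before leaving $B(0,M)$ with probability at least $1-CM^{-c}$.*

*Proof.* By scaling we may assume $Y_0=1$. Let $Z=Y(\Delta_0/\Delta)^{\rho/2}$. In the clock $ds=dt/Y^2$, Itô's formula shows that $\log Z$ is a Brownian motion with variance $\kappa$ and drift $2\rho-\kappa/2\le-c$. Thus $G=\sup Z+\int Z\,ds$ has a uniformly bounded moment of some positive order.

Until $Y$ vanishes or the radius reaches $M$, (2.1) gives $Y\le CM^{\rho/2}Z$. We also have
$$t=\int Y^2ds,\qquad V^R=1+2\int Y\,ds,\qquad |W|\le V^R+Y.$$
If the radius reaches $M$ first, then (2.1) forces $M\le CM^{\rho/2}G$. This has probability at most $CM^{-c}$. ∎

*Proof of Proposition 3.1.* It is enough to prove each property for a single $y$, with failure probability $Cy^c$. One then sums over dyadic $y$ and decreases $\beta$.

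*Step 1: (R2).* Suppose that $s<t\le1$ and $|\eta(s)-\eta(t)|\le y$. Each excursion of $\eta([s,t])$ outside $B(\eta(s),y)$ has a side which can be reached from $\infty$ only through this ball. By the Beurling estimate, $g_1$ maps that side to an interval of length at most $C\sqrt y$. On $\mathcal H_{C\sqrt y}$, the arc $\eta([s,t])$ therefore has diameter at most $Cy^c$.

Take $s=0$. Since $\eta([0,1/2])$ has diameter at least $1$, scaling and summing over dyadic time intervals gives
$$\mathbf P[\eta([1,\infty))\cap B(0,r)\ne\emptyset]\le Cr^c. \tag{3.2}$$

Let $M$ be a small power of $1/y$. By (3.1) and (3.2), off an event of probability $Cy^c$, the curve stays in $B(0,M)$ until time $M$, avoids $B(0,M^{1/4})$ after time $M$, and avoids $B(0,2M)$ after time $M^4$.

Now consider two points of $\eta$ at $d$-distance at most $y$. If both have modulus at least $M$, the arc between them has $d$-diameter at most $CM^{-1/4}$. Otherwise both are visited before time $M^4$, and the first paragraph applies after rescaling.

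*Step 2: (R1).* Put $r=y^\beta$. After rescaling by $cr^3$, the points $z$ in question satisfy $|z|\le r^2$ and $\operatorname{dist}(z,\eta)\ge cr^4>y^b$, provided $\beta$ is small. Off an event of probability $Cr^c$, we have $\eta([0,r^2])\subset B(0,\sqrt r)$, and $\eta$ avoids $B(0,r^2)$ after time $r^2$.

Follow the segment from $z$ towards $0$ until it meets $\eta$, and then follow the left side of $\eta$ back to $0$. This path lies in $B(0,\sqrt r)$. Comparing harmonic measures from $\infty$ gives $|g_1(z)-V_1^L|\le C_0\sqrt r$.

Let $U$ be the half-disk of radius $2C_0\sqrt r$ about $V_1^L$. By Lemma 3.2 and (3.2), off an event of probability $Cr^c$, the set $g_1^{-1}(U)$ avoids all of $\eta$. On $\mathcal H_y$, the point $g_1(z)$ is at distance at least $y$ from $[V_1^L,V_1^R]$. Brownian motion from $g_1(z)$ therefore leaves $U$ through $(-\infty,V_1^L)$ with probability at least $cy/\sqrt r\ge y$.

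*Step 3: (R3).* Work in the unit disk, and let $\ell$ be a small power of $y$. Choose $O(\ell^{-2})$ closed disks of radius $\ell$ so that any two points at distance at most $y$ lie in one of them. Disks within $2\ell$ of the target can be ignored, since the target is a pinch point.

Fix one of the other disks $K$. Condition on $\eta^-$, and stop $\eta^+$ when it first reaches a point $p\in K$ within distance $y$ of $\eta^-\cap K$. Suppose that $p\notin\eta^-$. The segment from $p$ to the nearest point of $\eta^-\cap K$ avoids the past of $\eta^+$, so it is a crosscut of the domain in which $\eta^+$ continues.

Map this domain to $\mathbf H$, sending $p$ to $0$ and the target to $\infty$, so that the image of the crosscut has diameter $1$. Then $V^R\le1$. Some arc of $\partial B(p,\ell)$ separates the crosscut from the target. Its extremal distance from the crosscut is at least $\log(\ell/y)/2\pi$, so its image lies outside $B(0,c(\ell/y)^c)$.

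By (IG2) and Lemma 3.3, $\eta^+$ touches $\eta^-$ before reaching this arc, except with probability $C(y/\ell)^c$. By (R2), the touching point is within $\ell^c$ of $p$. A union bound over $K$ completes the proof. ∎

## 4. Comparison of flow lines with different $\kappa$

This section proves an approximate form of (IG2) for two values of $\kappa$. For $i=1,2$, let $\eta_i=\eta^{\kappa_i,a_i}$, with admissible function $f_i$.

**Proposition 4.1.** *Fix $K>0$, and let $\delta$ be sufficiently small. Suppose that*
$$|\kappa_1-\kappa_2|\le\delta,\qquad\|f_1-f_2\|_\infty\le\delta^{1/2},\qquad a_1-a_2\ge\delta^{1/10}.$$
*Then, with probability at least $1-\delta^K$,*
$$L(\eta_1)\setminus\eta_1^{(\delta^K)}\subset L(\eta_2)\qquad\text{and}\qquad R(\eta_2)\setminus\eta_2^{(\delta^K)}\subset R(\eta_1).$$

Here is the idea. If $\eta_2$ enters $L(\eta_1)$, it raises the conditional mean of the field there, whereas the expected change is zero. Arguments of this kind go back to [SS13]. In our setting the change has the right sign only above a microscopic scale. We absorb the error made at that scale by iterating over scales, in the manner of Widman's hole-filling argument [Wid71].

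By symmetry it suffices to prove the first inclusion. By Section 2.2 we may assume that $f_1=0$. Set
$$\alpha=\delta^{1/10},\qquad k=\lceil\delta^{-1/2}\rceil .$$

### 4.1. The conditional mean

Apply $z\mapsto\log z$, which takes $\mathbf H$ to $S$ and $\mathbf R_-$ to $\mathsf T$. Then $\eta_i$ is the flow line of $h+m_i+f_i$, where
$$m_i(z)=\lambda_i(1-2\operatorname{Im}z/\pi)-\chi_i\operatorname{Im}z+a_i .$$
Let $\varphi_i:L(\eta_i)\to S$ be conformal with $\varphi_i(\mathsf T)=\mathsf T$ and $\varphi_i(i\pi)=i\pi$. Put $A_i=\chi_i-a_i/\pi\ge c$. By (IG1) and the Cameron–Martin theorem, the conditional mean of $h$ in $L(\eta_i)$ given $\eta_i$ is
$$H_i=-\lambda_i-A_i\operatorname{Im}\varphi_i-\chi_i\arg\varphi_i'-m_i-\widehat f_i, \tag{4.1}$$
where $\widehat f_i$ is the harmonic extension of $f_i|_{\partial L(\eta_i)}$. Write $\partial$ for the inward normal derivative on $\mathsf T$.

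**Lemma 4.2.** *Let $N$ be the conditional mean of a zero-boundary GFF on $S_y$ given a local set. Let $D$ be the distance from this set to $x\in\mathsf T$. If $\mathbf E[D^{-p}]<\infty$ for some $p>1$, then $\partial N(x)$ is integrable and has mean zero.*

*Proof.* Let $\xi_r$ be the normal derivative at $x$ of the harmonic part of the field in $B(x,r)\cap S_y$. It is a centered Gaussian variable with variance at most $Cr^{-2}$. On $\{D>r\}$, its conditional expectation given the local set is $\partial N(x)$.

Hölder's inequality gives $\mathbf E[|\xi_r|;D\le2r]=O(r^c)$. Summing over dyadic $r$ proves integrability. Moreover,
$$\mathbf E[\partial N(x);D>r]=-\mathbf E[\xi_r;D\le r]\to0\quad\text{as }r\to0.\qquad∎$$

By (2.2), the lemma applies to $\eta_1$. We have
$$\partial H_1=A_1\varphi_1'+\chi_1(\log\varphi_1')'-2\lambda_1/\pi-\chi_1 .$$
The second term has mean zero by translation invariance. Therefore
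$$\mathbf E[\varphi_1'(x)]=\frac{2\lambda_1/\pi+\chi_1}{\chi_1-a_1/\pi},\qquad x\in\mathsf T. \tag{4.2}$$

From now on we condition on $\eta_1$, write $\mathbf E_1$ for the conditional expectation, and transfer all functions to $S$ by $\varphi_1$. Let $\Gamma=\varphi_1(\eta_2\cap L(\eta_1))$. Every point of $\Gamma$ is joined within $\Gamma$ to $\mathbf R$ or to $\pm\infty$.

Fix $y\in[e^{-k},\delta^2]$. Let $V$ be the component of $S_y\setminus\Gamma$ adjacent to $\mathsf T$, and let $\psi:V\to S_y$ be as in Section 2.3. The maximum principle gives
$$v(w):=\operatorname{Im}w-\operatorname{Im}\psi(w)\ge0,$$
and hence $\psi'\ge1$ on $\mathsf T$. In the same way $\varphi_1'\ge1$ on $\mathsf T$.

On $S_y$ write $h-H_1=\mathfrak h+h_y$, where $\mathfrak h$ is harmonic and $h_y$ is an independent zero-boundary GFF. Let $N$ be the conditional mean of $h_y$ given $\eta_1$, $\eta_2$ and the field outside $S_y$. Define a harmonic function $F$ on $V$ by
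$$N=F+A_1v-\chi_2\arg\psi'. \tag{4.3}$$

Let $t(w)$ be the minimum of $1/4$ and the hyperbolic distance in $\mathbf H$ from $w$ to $\Gamma$. By **column $j$** we mean the set $\{j\le\operatorname{Re}w\le j+1\}$.

**Lemma 4.3.** *The function $F$ extends continuously to $\partial V\setminus\Gamma$, where it vanishes, and to $\partial V\cap\Gamma\cap S_y$. There are random variables $Z_j\ge0$ with $\mathbf E_1Z_j\le Ce^{-k/2}$ such that, for $w$ in column $j$:*

1. *$F(w)\ge\alpha/4-Z_j(\pi-\operatorname{Im}w)$ if $w\in\partial V\cap\Gamma$ and $\operatorname{Im}w\ge y/\delta$;*
2. *$|N(w)|\le(C\sqrt k+Z_j)\,t(w)^{-1/2}$ if $w\in V$.*

*Proof.* The functions $N$, $v$ and $\arg\psi'$ all vanish on $\partial V\setminus\Gamma$, the last by Lemma 2.1.

Let $w\in V$ approach a point of $\Gamma\cap S_y$. Then $H_1+\mathfrak h+N-H_2\to0$ by (IG3). Lemma 2.1, applied to $\psi\circ\varphi_1\circ\varphi_2^{-1}$, gives $\arg\varphi_2'-\arg\varphi_1'-\arg\psi'\to0$. Also $\operatorname{Im}\varphi_2\to0$ and $\operatorname{Im}\psi\to y$. By (4.1) and (4.3), the limit of $F$ is
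$$\lambda_1-\lambda_2+m_1-m_2-f_2+(\chi_1-\chi_2)\arg\varphi_1'+A_1y-\mathfrak h .$$
Reflection in $\mathsf T$ and the Koebe distortion theorem give $|\arg\varphi_1'|\le C\log(2\pi/y)\le Ck$ on $S_y$. Since $m_1-m_2=a_1-a_2+O(\delta)$, the limit is at least $\alpha/2-\mathfrak h$.

For $\operatorname{Im}w\ge2y$ we have
$$\operatorname{Var}\mathfrak h(w)=\log\frac{\operatorname{CR}(w,S)}{\operatorname{CR}(w,S_y)}\le\frac{Cy}{\operatorname{Im}w}.$$
Let $\Lambda_j$ be the supremum of $|\mathfrak h(w)|/(\pi-\operatorname{Im}w)$ over the part of column $j$ above height $y/\delta$. By subharmonicity and reflection in $\mathsf T$, $\Lambda_j^k$ is at most $C^ky^{-2}$ times the integral of $|\mathfrak h|^k$ over the part of columns $j-1,j,j+1$ above height $y/(2\delta)$. As $y\ge e^{-k}$, this gives
$$(\mathbf E_1\Lambda_j^k)^{1/k}\le C\sqrt{k\delta}\le C\delta^{1/4}.$$
Thus $\mathbf E_1(\Lambda_j-\alpha/4\pi)_+\le e^{-k}$, which proves (1).

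For (2), fix $w$ and $m\ge1$. On the event $\{w\in V,\ t(w)\ge2^{-m}\}$, the value $N(w)$ is the conditional expectation of the average of $h_y$ on the circle of radius $c2^{-m}\operatorname{dist}(w,\partial S_y)$ about $w$. This average has variance at most $Cm$. By Jensen's inequality,
$$\mathbf E_1[(|N(w)|t(w)^{1/4})^k;\,w\in V]\le\sum_{m\geq 1}2^{-mk/4}(Ckm)^{k/2}\le(Ck)^{k/2}.$$

Let $\Lambda_j'$ be the $L^k$ norm of $|N|t^{1/4}\mathbf 1_V$ on columns $j-1,j,j+1$. The last bound gives $\mathbf E_1(\Lambda'_j-C\sqrt k)_+\le e^{-k/2}$ for large $C$. For $w\in V$, consider the ball of radius $cyt(w)$ about $w$. On this ball $|N|^k\mathbf 1_V$ is subharmonic and $t$ is comparable to $t(w)$. Hence
$$|N(w)|\le C\Lambda_j'\,t(w)^{-1/4}(yt(w))^{-2/k}\le C\Lambda_j'\,t(w)^{-1/2}.\qquad∎$$

### 4.2. Estimate of the normal derivative

For $x\in\mathsf T$, let $\mu_x=\lim_{\epsilon\to0}\epsilon^{-1}\mathbf P^{x-i\epsilon}$ be the measure on Brownian excursions $B$ from $x$ in $S$. Let $\tau_\Gamma$ and $\tau_r$ be the hitting times of $\Gamma$ and of height $r$. For $r<1$ put
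$$q_x(r)=\mu_x[\tau_1<\tau_\Gamma<\tau_r]\le1 .$$
This quantity increases as $r$ decreases.

**Lemma 4.4.** *Almost surely, for every $x\in\mathsf T$,*
$$\partial F(x)\ge\frac\alpha4q_x(2y/\delta)-C\sqrt k\,\big(q_x(y/2)-q_x(2y/\delta)\big)-C\sum_je^{-|x-j|}(Z_j+e^{-k}).$$

*Proof.* Let $\zeta(w)$ be the hyperbolic distance from $w$ to $\Gamma\cap\{y\le\operatorname{Im}\le y/\delta\}$. For $s\in[1/8,1/4]$, let $\sigma_s$ be the first time at which $\zeta(B)\le s$. Set $\sigma_s=\infty$ if $B$ leaves $V$ first. Stop the excursion at $\sigma_s$ or on leaving $V$. We check in Step 4 that $\partial F(x)$ is the $\mu_x$-integral of $F$ at the stopping point.

We have $\mu_x[\pi-\operatorname{Im}B_{\tau_\Gamma};B_{\tau_\Gamma}\in\text{column }j]\le Ce^{-|x-j|}$. So, by Lemma 4.3, the excursions with $\sigma_s=\infty$ contribute at least
$$\frac\alpha4q_x(2y/\delta)-C\sum_je^{-|x-j|}Z_j .$$
It remains to bound the average over $s$ of $\mu_x[|F(B_{\sigma_s})|;\sigma_s<\infty]$.

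*Step 1: a pointwise bound.* Put $\varpi(w)=P_V(w,x)/P_{S_y}(w,x)$. Call $w\in V$ **hidden** if
$$\operatorname{dist}(w,\Gamma)<4\operatorname{dist}(w,\partial S_y)\qquad\text{and}\qquad\varpi(w)<(t(w)e^{-k})^5.$$
If the first inequality fails, then $|\arg\psi'(w)|\le C$ by Lemma 2.1, reflection and Koebe's theorem. Otherwise we use Lemma 2.2, in which the ratio of conformal radii is at most $C/t(w)$. With Lemma 4.3 this gives, in column $j$,
$$|F(w)|\le t(w)^{-1/2}\Big(C\sqrt k+Z_j+C\sqrt{\log(1/\varpi(w))}\,\mathbf 1_{\{w\text{ hidden}\}}\Big). \tag{4.4}$$

*Step 2: hidden points.* Consider the hidden points of column $j$ below height $1$ at which $t(w)$ and $\varpi(w)$ are within a factor $2$ of given numbers $t$ and $\varpi$. They are covered by $C(ty)^{-2}$ balls of radius $cty$, centered at such points, whose doubles lie in $V$.

The Green's function of $V$ with pole at the center $w$ is bounded below on such a ball. The $\mu_x$-mass of hitting the ball before leaving $V$ is therefore at most $CP_V(w,x)\le C\varpi e^{-|x-j|}$. Now sum over dyadic $t$ and dyadic $\varpi\le C(te^{-k})^5$. The last term of (4.4) contributes at most $Ce^{-k}e^{-|x-j|}$ from column $j$.

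*Step 3: averaging.* Suppose that $\sigma_s<\infty$ and $t(B_{\sigma_s})\le t\le1/4$. With conditional probability at least $c$, the excursion then hits $\Gamma$ before moving a hyperbolic distance $2t$. In that case
$$\tau_{2y/\delta}<\tau_\Gamma<\tau_{y/2}\qquad\text{and}\qquad|\zeta(B_{\tau_\Gamma})-s|\le2t .$$
Integrating over $s$ gives
$$\int_{1/8}^{1/4}\mu_x[\sigma_s<\infty,\ t(B_{\sigma_s})\le t]\,ds\le Ct\,\big(q_x(y/2)-q_x(2y/\delta)\big).$$
If we also require $B_{\sigma_s}$ to lie in column $j$, the same argument gives the bound $Cte^{-|x-j|}$. Summing over dyadic $t$ controls the first two terms of (4.4), and yields the stated inequality.

*Step 4: optional stopping.* By Lemma 4.3, $F$ is bounded on $V\cap\{\zeta\ge s,\ |\operatorname{Re}w|\le M\}$. So optional stopping is valid if we also stop on reaching $|\operatorname{Re}w|=M$. Repeat Steps 2 and 3 with these vertical lines in place of the level sets of $\zeta$. The average over $M\in[n,n+1]$ of their contribution is at most
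$$Ce^{|x|-n}(\sqrt k+Z_n+Z_{-n-1}).$$
This tends to zero almost surely. ∎

### 4.3. Proof of the comparison

*Proof of Proposition 4.1.* Let $D(x)=\min(1,\operatorname{dist}(x,\Gamma))$. Koebe's theorem gives $\psi'(x)+|(\log\psi')'(x)|\le C/D(x)$. Since $\varphi_1'\ge1$, it also gives $D(\varphi_1(x))\ge c\operatorname{dist}(x,\eta_1\cup\eta_2)$.

By (2.2), Section 2.2, and the theorems of Fubini and Fatou, there is therefore $p>1$ such that $\mathbf E_1[D(x)^{-p}]$ is almost surely locally integrable in $x$ and has finite lower limits at $\pm\infty$.

Put $n(x)=\mathbf E_1[\psi'(x)-1]$ and $\ell(x)=\mathbf E_1[\log\psi'(x)]$, so that $0\le\ell\le n$. Lemma 4.2 and (4.3) give
$$A_1n(x)+\chi_2\ell'(x)+\mathbf E_1[\partial F(x)]=0\quad\text{for almost every }x.$$

Fix $x_0$, and integrate this against $e^{-b|x-x_0|}$ with $b=A_1/(2\chi_2)$. Integrate the second term by parts. The boundary terms vanish along suitable sequences, and what remains is at most half of the first term in absolute value. Let $\bar n(y)$ and $\bar q(r)$ be the weighted integrals of $n(x)$ and $\mathbf E_1q_x(r)$. Lemma 4.4 gives
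$$c\,\bar n(y)+\frac\alpha4\bar q(2y/\delta)\le C\sqrt k\,\big(\bar q(y/2)-\bar q(2y/\delta)\big)+Ce^{-k/2}. \tag{4.5}$$

Let $r_j=(\delta/4)^j$ and $y_j=2r_{j+1}$, for $1\le j\le j_*:=\lfloor k/\log(4/\delta)\rfloor-1$. Applying (4.5) with $y=y_j$ gives
$$\bar q(r_j)\le(1-c\alpha/\sqrt k)\,\bar q(r_{j+1})+Ce^{-k/2}.$$
We have $\bar q\le C$ and $j_*\alpha/\sqrt k\ge c\delta^{-3/20}/\log(1/\delta)$. Iterate down from $j_*$, and then use (4.5) once more at $j=\lfloor j_*/2\rfloor$. For this $j$ and small $\delta$,
$$\bar n(y_j)\le\exp(-\delta^{-1/10}),\qquad y_j\le e^{-k/3}. \tag{4.6}$$

Let $\epsilon$ be any fixed power of $\delta$. Suppose that $\Gamma$ meets $\{|\operatorname{Re}w-x_0|\le1,\ \operatorname{Im}w\ge\epsilon\}$. Then it contains a nearby arc of diameter $\epsilon/4$ above height $3\epsilon/4$. Consequently, for $|x-x_0|\le1$,
$$\psi'(x)-1=\partial v(x)=\mu_x[\operatorname{Im}B_{\tau_\Gamma}-y_j;\ \tau_\Gamma<\tau_{y_j}]\ge c\epsilon^3 .$$
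Apply (4.6), Markov's inequality and a union bound over integers $x_0$. With probability at least $1-\epsilon$, the set $\Gamma$ avoids the rectangle
$$\mathcal R=\{|\operatorname{Re}w|\le\epsilon^{-2},\ \operatorname{Im}w\ge\epsilon\}.$$
On this event $\varphi_1^{-1}(\mathcal R)\subset L(\eta_2)$.

By (4.2), with probability at least $1-C\epsilon$, the map $\varphi_1$ takes $[-1/\epsilon,1/\epsilon]\subset\mathsf T$ into the top of $\mathcal R$. Let $z\in L(\eta_1)$ have $|\operatorname{Re}z|\le1/(2\epsilon)$, and suppose that $\mathsf T$ has harmonic measure at least $\epsilon$ from $z$. Then $\operatorname{Im}\varphi_1(z)\ge\epsilon$. The part of $\mathsf T$ outside $[-1/\epsilon,1/\epsilon]$ has harmonic measure at most $Ce^{-1/(2\epsilon)}$ from $z$, which is less than half that of $\mathsf T$. This forces $\varphi_1(z)\in\mathcal R$.

By (R1), off an event of probability $C\epsilon^\beta$, every point of $L(\eta_1)\setminus\eta_1^{(\epsilon^\beta)}$ satisfies these two conditions. Taking $\epsilon$ to be a high power of $\delta$ completes the proof. ∎

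## 5. Persistence of pinch points

In this section we control all $\kappa$ in an interval simultaneously. For chains $\mathbf C'$ and $\mathbf C$, write $\mathbf C'\preceq_\epsilon\mathbf C$ if for every pinch point $p$ of $\mathbf C$ there is a pinch point $p'$ of $\mathbf C'$ with
$$\mathbf C'[0,p']\subset\mathbf C[0,p]^{(\epsilon)}\qquad\text{and}\qquad\mathbf C'[p',\infty]\subset\mathbf C[p,\infty]^{(\epsilon)}.$$
This relation is transitive, with the errors adding.

Fix $\kappa_0$ in the interior of $J$ and $\theta\in(0,a_0/2]$. Let $(f_\kappa)$ be admissible functions with $\|f_\kappa-f_{\kappa'}\|_\infty\le M|\kappa-\kappa'|$, and use $f_\kappa$ to define the flow lines with parameter $\kappa$.

**Proposition 5.1.** *Let $n$ be large, depending on $\theta$ and $M$. With probability at least $1-C2^{-n}$, the following hold for all $\kappa\in\mathcal Q$ with $|\kappa-\kappa_0|<2^{-n}$:*

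1. *$\mathbf C(\kappa,\theta)\preceq_{C2^{-n}}\mathbf C(\kappa_0,2\theta)$;*
2. *every point of $\mathbf C(\kappa_0,\theta/2)$ at $d$-distance more than $C2^{-n}$ from its boundary lies in a pocket of $\mathbf C(\kappa,\theta)$.*

The proof rests on a deterministic lemma.

**Lemma 5.2.** *There is $c>0$ such that the following holds for small $\epsilon$. Suppose that $\mathbf C'$ and the two curves of $\mathbf C$ are $\epsilon^c$-regular, and that $\mathbf C'\subset\mathbf C^{(\epsilon)}$. Then $\mathbf C'\preceq_{\epsilon^c}\mathbf C$.*

*Proof.* Work in the unit disk. Below, $\epsilon_1<\epsilon_2<\epsilon_3$ are positive powers of $\epsilon$ whose exponents depend only on $\beta$. If $p$ is an endpoint, take $p'=p$. Otherwise put $U=\mathbf C[0,p]$ and $D=\mathbf C[p,\infty]$.

We first claim that
$$U^{(\epsilon)}\cap D^{(\epsilon)}\subset B(p,\epsilon_1). \tag{5.1}$$
Consider a segment of length at most $2\epsilon$ from $U$ to $D$. Either it contains $p$, or it has an open subsegment outside $\mathbf C$ with one end in $U$ and the other in $D$. That subsegment lies on one side of $\mathbf C$. Its ends are therefore on the same curve, one before $p$ and one after. Now (5.1) follows from (R2).

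Each curve of $\mathbf C'$ runs from $U$ to $D$ within $U^{(\epsilon)}\cup D^{(\epsilon)}$, so it meets $B(p,\epsilon_1)$. By (R3), $\mathbf C'$ has a pinch point $p'\in B(p,\epsilon_2)$.

By (R2), each curve of $\mathbf C'$ stays in $B(p,\epsilon_3)$ between its first and last visits to $B(p,\epsilon_2)$. By (5.1), it lies in $U^{(\epsilon)}$ before the first visit and in $D^{(\epsilon)}$ after the last. This gives the required inclusions for the two curves.

Finally, let $z\notin B(p,\epsilon_3)$ lie in a pocket of $\mathbf C'[0,p']$. Move from $z$ radially away from $p$ until reaching the boundary of the pocket. The endpoint lies in $U^{(\epsilon)}$, so $z$ does too, by (5.1). The pockets after $p'$ are treated in the same way. ∎

*Proof of Proposition 5.1.* Let $\delta=2^{-m}$, and suppose that $|\kappa-\kappa'|\le\delta$ and $\vartheta-\vartheta'\ge\delta^{1/10}$. Proposition 4.1 gives $\mathbf C(\kappa',\vartheta')\subset\mathbf C(\kappa,\vartheta)^{(\delta^K)}$ with high probability. Taking $K$ large and using Proposition 3.1 and Lemma 5.2, we get
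$$\mathbf P[\mathbf C(\kappa',\vartheta')\preceq_\delta\mathbf C(\kappa,\vartheta)]\ge1-C\delta^3. \tag{5.2}$$

For $m\ge n$, set $\theta_m=\theta+\theta2^{-(m-n)/20}$. If $n$ is large, then $\theta_m-\theta_{m+1}\ge2^{-m/10}$. Let $\kappa_m$ be $\kappa$ rounded towards $\kappa_0$ in the grid $\kappa_0+2^{-m}\mathbf Z$. Then $\kappa_n=\kappa_0$ and $\theta_n=2\theta$.

As $\kappa$ varies there are at most $C2^m$ pairs $(\kappa_m,\kappa_{m+1})$. By (5.2), with probability at least $1-C2^{-n}$,
$$\mathbf C(\kappa_{m+1},\theta_{m+1})\preceq_{2^{-m}}\mathbf C(\kappa_m,\theta_m)\quad\text{for all }\kappa\text{ and all }m\ge n.$$
For each $\kappa\in\mathcal Q$, (5.2) and the Borel–Cantelli lemma give $\mathbf C(\kappa,\theta)\preceq_{2^{-m}}\mathbf C(\kappa_m,\theta_m)$ for all large $m$, almost surely. Transitivity proves (1).

For (2), use instead the increasing heights $\theta-\frac\theta22^{-(m-n)/20}$ and the same union bound. By Proposition 4.1, a ball which lies strictly between the two curves at step $m$ still does so at the next step, once its radius is reduced by $2^{-m}$. ∎

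*Proof of Theorem 1.2.* Take $f_\kappa=0$ and write $\eta=\eta^{\kappa_0}$. As $\theta\downarrow0$, the domains $L(\eta^{\kappa_0,\theta})$ increase to a subdomain of $L(\eta)$. By (4.2), the derivatives of their uniformizing maps at a point of $\mathsf T$ almost surely decrease to that of $L(\eta)$. Reflection and the Schwarz lemma show that the subdomain is all of $L(\eta)$.

The same holds on the right, so $\mathbf C(\kappa_0,2\theta)$ decreases to $\eta$. (Compare [DKM24, Proposition 3.1].) By Proposition 3.1 and Lemma 5.2, for each $\epsilon>0$,
$$\mathbf P[\mathbf C(\kappa_0,2\theta)\preceq_\epsilon\eta]\to1\quad\text{as }\theta\to0.$$
So almost surely this relation holds for some rational $\theta$.

Apply Proposition 5.1 and the Borel–Cantelli lemma for every rational $\theta$, and note that $\eta^\kappa\preceq_0\mathbf C(\kappa,\theta)$ by (IG2). We conclude that, almost surely, for every $\epsilon>0$ we have $\eta^\kappa\preceq_{2\epsilon}\eta$ for all $\kappa\in\mathcal Q$ close enough to $\kappa_0$.

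Divide $\eta$ into arcs of small diameter by points $p_0,\dots,p_N$. For small $\epsilon$, the corresponding points $p_i'$ lie in order along $\eta^\kappa$. The arc from $p_i'$ to $p'_{i+1}$ lies in
$$\eta[p_i,\infty]^{(2\epsilon)}\cap\eta[0,p_{i+1}]^{(2\epsilon)},$$
which decreases to $\eta[p_i,p_{i+1}]$ as $\epsilon\to0$. Hence $\eta^\kappa\to\eta$ uniformly in $d$, up to reparameterization. Half-plane capacity is continuous under uniform convergence and strictly increasing along $\eta$. So the convergence also holds in the capacity parameterization. ∎

## 6. Discontinuity

We now use pockets as shields. Let $b_1,b_2$ be smooth functions on $(0,4)$, and put $h^\kappa=h+b_1(\kappa)u+b_2(\kappa)$.

**Proposition 6.1.** *Fix $z\in\mathbf H$. Consider a countable collection of simple flow lines, each of which is a zero-angle flow line of $h^\kappa$ with parameter $\kappa$, for some $\kappa\in J$. Suppose that their parameters and starting points are deterministic, and that the starting points lie outside a fixed neighborhood of $z$. Then almost surely $z$ is not in the closure of their union.*

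### 6.1. Shields

The next lemma is the form in which we use the shielding mechanism of [Mil18].

**Lemma 6.2.** *Let $\gamma$ be the flow line of $h+\lambda u+f$ with angle $\pi$ from a fixed $x\in\mathbf H$. Almost surely, $\gamma$ enters no pocket $P$ of $\mathbf C(\kappa,\theta)$ with $x\notin\overline P$.*

*Proof.* The curves $\eta^\pm$ have angles $\pm\theta/\chi$, where $0<\theta<\pi\chi$. If $\gamma$ hits either curve on the side facing away from the chain, the height difference is congruent to $\pi\chi-\theta$ modulo $2\pi\chi$. By (IG4) it is positive, so $\gamma$ does not cross. Thus once $\gamma$ is outside the chain, it never enters a pocket.

It remains to consider the case in which $\gamma$ starts in another pocket and stays in the chain until it reaches an endpoint of that pocket. At that moment it hits both curves from the inside. Both height differences are congruent to $\theta-\pi\chi$.

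Map the pocket to a strip. If $\gamma$ reaches the closing point with height $a$, the two differences are $\theta-a$ and $\theta+a$, and their sum is $2\theta$. At the opening point, aligning $\gamma$ with the two sides requires half-turns in opposite directions, and the sum is $2\theta-2\pi\chi$.

In neither case can both differences be at least $\theta+\pi\chi$. So one of them equals $\theta-\pi\chi<0$, and $\gamma$ crosses out of the chain. ∎

*Proof of Proposition 6.1.* Enlarge $\mathcal Q$ to contain all the parameters in the collection. By compactness, it suffices to treat the parameters in a deterministic neighborhood of a given $\kappa_0$.

*Step 1: a shield for an interval of parameters.* Fix $\theta=a_0/2$ and take $f_{\kappa_0}=0$. The pinch points of $\mathbf C(\kappa_0,2\theta)$ accumulate at $0$ and $\infty$, by Lemma 3.3 and scale invariance. Its pockets therefore have compact closures in $\mathbf H$. Each pocket of $\mathbf C(\kappa_0,\theta/2)$ lies in one of them.

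By countability, there are a deterministic ball $B(w,2s)$, a compact set $K\subset\mathbf H$ and numbers $\epsilon,p_0>0$ such that, with probability at least $2p_0$:

- $B(w,2s)$ lies in a pocket of $\mathbf C(\kappa_0,\theta/2)$; and
- the endpoints $p,q$ of the pocket of $\mathbf C=\mathbf C(\kappa_0,2\theta)$ which contains it satisfy $\mathbf C[p,\infty]^{(\epsilon)}\cap\mathbf C[0,q]^{(\epsilon)}\subset K$.

Choose disks $O,O'$ with $K\subset O\Subset O'\Subset\mathbf H$. Let $(f_\kappa)$ be any family as in Section 5 with $f_{\kappa_0}=0$, and apply Proposition 5.1 with $n$ large.

With probability at least $p_0$, the following then holds for all $\kappa\in\mathcal Q$ with $|\kappa-\kappa_0|<2^{-n}$. By part (2), the ball $B(w,s)$ lies in a pocket of $\mathbf C(\kappa,\theta)$. By part (1), this pocket comes after $p'$ and before $q'$, so its closure lies in $K$. By Lemma 6.2, no flow line of $h+\lambda u+f_\kappa$ with angle $\pi$, started from a given countable subset of $O\setminus K$, meets $B(w,s)$.

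*Step 2: moving the shield to $z$.* Let $\phi_r(v)=z+r(v-w)$, and on a neighborhood of $\overline{O'}$ put
$$G_\kappa=b_1(\kappa)\,u\circ\phi_r+b_2(\kappa)-\lambda u-\pi\chi .$$
Let $f_\kappa$ be $G_\kappa-G_{\kappa_0}$ multiplied by a fixed cutoff function equal to $1$ on $O'$. For $\kappa$ near $\kappa_0$, these families satisfy the hypotheses of Section 5 uniformly in small $r$. So $n$ can be chosen independently of $r$.

With $\widehat h=h\circ\phi_r+G_{\kappa_0}$, we have
$$h^\kappa\circ\phi_r=\widehat h+\lambda u+f_\kappa+\pi\chi\quad\text{on }O'.$$

Let $E_r$ be the event that, for all $\kappa\in\mathcal Q$ with $|\kappa-\kappa_0|<2^{-n}$, no zero-angle flow line of $h^\kappa$ from a rational point of $\phi_r(O\setminus K)$ meets $B(z,rs)$ before leaving $\phi_r(O)$. It is determined by $\widehat h|_{O'}$. By Step 1, it would have probability at least $p_0$ if $\widehat h|_{O'}$ had the law of $h|_{O'}$.

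For small $r$, on $E_r$ none of our flow lines with $|\kappa-\kappa_0|<2^{-n}$ meets $B(z,rs)$. Indeed, suppose one did, and consider its last entrance into $\phi_r(O)$ before doing so. By Lemma 2.3, a flow line from a rational point of $\phi_r(O\setminus K)$ merges into it just after that time. That line would then follow it to $B(z,rs)$.

*Step 3: many scales.* Choose $M$ with $O'\subset B(w,M/4)$, and let $\mathcal F_r$ be generated by $h$ outside $B(z,Mr)$. Let $m_r$ be the supremum over $B(z,Mr/2)$ of the absolute value of the conditional mean of $h$ given $\mathcal F_r$.

The zero-boundary GFFs on $B(w,M)$ and on $\mathbf H$ have equivalent laws on $O'$. Together with the Cameron–Martin theorem, this shows that for each $m$ there is $p(m)>0$ with
$$\mathbf P[E_r\mid\mathcal F_r]\ge p(m)\quad\text{on }\{m_r\le m\}.$$

Along $r=2^{-j}$ we have $\liminf m_r<\infty$ almost surely. To see this, write $h$ near $z$ as a zero-boundary GFF on a disk centered at $z$, plus a harmonic function. The circle averages of the former are a recurrent Gaussian random walk. The oscillations of its harmonic extensions are independent of this walk and are tight.

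Let $\mathcal G$ be the event that $z$ is outside the closure of our flow lines with $|\kappa-\kappa_0|<2^{-n}$. We have shown that $\limsup_j\mathbf P[\mathcal G\mid\mathcal F_{2^{-j}}]>0$ almost surely. These $\sigma$-algebras increase to $\sigma(h)$, so Lévy's zero–one law gives $\mathbf P[\mathcal G]=1$. ∎

### 6.2. Proofs of Theorems 1.3 and 1.1

*Proof of Theorem 1.3.* Apply Proposition 6.1 with $b_1=\lambda$ and $b_2=0$ to the curves $\eta^\kappa$, and integrate over $z$. ∎

*Proof of Theorem 1.1.* We use that every nontrivial arc of a flow line with parameter $\kappa$ almost surely has dimension $1+\kappa/8$ [Bef08]. Suppose that the map is uniformly continuous on $(I\cap\mathcal Q)\times[0,T]$, and extend it continuously to $I\times[0,T]$.

*The case $I\subset(0,4)$.* Choose $\kappa_1<\kappa_2$ in $I\cap\mathcal Q$ so close that the path $\{\eta^\kappa(T):\kappa_1\le\kappa\le\kappa_2\}$ avoids $\eta^{\kappa_2}([0,T/2])$. The boundary of $[\kappa_1,\kappa_2]\times[0,T]$ is mapped to a loop.

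Since $\eta^{\kappa_2}([0,T/2])$ has larger dimension than $\eta^{\kappa_1}$, it contains a point near which the loop consists only of the simple curve $\eta^{\kappa_2}$. The winding number of the loop changes by one across this curve, so it is nonzero on a nonempty open set. The loop is contractible in the image of the rectangle, so the image contains this open set. This contradicts Theorem 1.3.

*The case $I\subset(8,\infty)$.* We may assume that $I$ has compact closure in $(8,\infty)$. Apply Proposition 6.1, with $-h$ in place of $h$, to the flow lines in (IG5). Almost surely, for every rational disk $U$ and every rational $z\in\mathbf H\setminus\overline U$, there is $r_z>0$ such that, for all $\kappa\in I\cap\mathcal Q$, those flow lines which start at rational points of $U$ avoid $B(z,r_z)$.

For each $\kappa\in I\cap\mathcal Q$, the hitting times of rational points are dense. Fix $\kappa_2\in I\cap\mathcal Q$ and such a time $t_2\in(0,T)$. Choose a rational disk $U\Subset\mathbf H$ containing $\eta^{\kappa_2}(t_2)$. By continuity, $\eta^\kappa(t)\in U$ for all $(\kappa,t)$ in a small rectangle about $(\kappa_2,t_2)$.

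For rational $z\in\mathbf H\setminus\overline U$, consider the continuous function $\operatorname{dist}(z,\eta^\kappa([0,t]))$ on this rectangle. By (IG5), it takes values in $\{0\}\cup[r_z,\infty)$ on a dense set, and hence everywhere. So it vanishes either everywhere or nowhere.

Choose $(\kappa_1,t_1)$ in the rectangle, with $\kappa_1\in\mathcal Q\setminus\{\kappa_2\}$ and $t_1$ the hitting time of a rational point. The two sets $\eta^{\kappa_i}([0,t_i])$ contain the same rational points of $\mathbf H\setminus\overline U$. Each is the closure of its interior, so they agree in $\mathbf H\setminus\overline U$, and so do their boundaries. By (IG5), this common boundary is nonempty and has dimension both $1+2/\kappa_1$ and $1+2/\kappa_2$. This is a contradiction. ∎
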